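\documentclass[letterpaper,12pt]{article}
\usepackage{amssymb,amsmath,times}

\newtheorem{theorem}{Theorem}
\newtheorem{definition}{Definition}
\newtheorem{lemma}{Lemma}
\newtheorem{remark}{Remark}
\newenvironment{prevproof}[2]{\noindent{\bf Proof ({#1}~\ref{#2}):}}{$\blacksquare$\vskip\belowdisplayskip}
\renewcommand{\P}{\mathbb{P}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\D}{\mathrm{D}}
\newcommand{\hD}{\widehat{\mathrm{D}}}
\newcommand{\eps}{\varepsilon}

\begin{document}

\title{Recovering the species tree despite incomplete lineage sorting and arbitrary gene flow:\\ A constant-rate guarantee}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Gene trees differ from the species tree because lineages may fail to coalesce in their common ancestral population, and because they move between species by lateral transfer, introgression or migration. Reconstruction guarantees are known for incomplete lineage sorting alone and for random lateral transfer alone. For the two processes together, it has been open whether the species tree can be recovered when gene flow affects a constant fraction of the branches. We show that it can. For $n$ species and bounded branch lengths, a polynomial-time algorithm recovers the species tree from $O(\log n)$ unrooted gene tree topologies, provided that each lineage leaves each branch with probability below a constant that does not depend on $n$. Nothing is assumed about where the lineage goes. The result therefore covers networks of any level, migration, highways of transfer and ghost donors. The rate and the number of genes are both optimal up to constant factors. In contrast, quartet plurality and ASTRAL tolerate a rate of order $1/\log n$ and no more.
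\end{abstract}

\section{Introduction}

Different genes sampled from the same species often have different histories~\cite{Maddison}. One cause is incomplete lineage sorting (ILS): two lineages that enter an ancestral population need not coalesce there. Another is gene flow, by which we mean any passage of genetic material between branches of the species tree. It includes lateral gene transfer (LGT), introgression and migration. Both causes are usually at work in the same dataset.

Each is well understood in isolation. ILS is modeled by the multispecies coalescent (MSC)~\cite{RannalaYang}. Under the MSC the most likely gene tree on any four species agrees with the species tree~\cite{ADR}. The quartet method ASTRAL~\cite{ASTRAL} then succeeds with $O(f^{-2}\log n)$ genes, where $f$ is the shortest branch length~\cite{SRM}. For random LGT without ILS, Roch and Snir~\cite{RochSnir} showed that a vote on quartets tolerates $O(1/\log n)$ transfers per branch. Daskalakis and Roch~\cite{DR} raised this to a small constant.

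Much less is known about the combination. Davidson et al.~\cite{Davidson} proved that ASTRAL is consistent under the bounded LGT of~\cite{RochSnir}, but studied LGT together with ILS only by simulation. Standard coalescent methods can be inconsistent once gene flow is added~\cite{SYA,LongKubatko,DinhBanos}. This leaves two questions:
\begin{enumerate}
\item When ILS is present, can the species tree be recovered at a rate of gene flow that does not decrease with the number of species?
\item If so, do quartet methods achieve such a rate?
\end{enumerate}

We show that the answers are yes and no. Our main result gives an efficient algorithm that tolerates a constant rate of gene flow and uses as many genes, up to a constant factor, as ASTRAL needs with no gene flow at all. Only the probability that a lineage leaves a branch is restricted. Its destination may be chosen by an adversary. We also show that the largest tolerable rate lies between two powers of $f$, so that ILS does limit the amount of gene flow that can be handled.

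Our starting point is the key observation of Roch and Snir. A gene tree may contain very many transfers, and yet any given small subtree is likely to be missed by all of them, so that a vote across genes reveals it. Their subtrees reach down to the leaves and have $\Theta(\log n)$ edges, which is the source of the rate $1/\log n$. We replace the leaves by internal vertices of the gene tree, computed by recursively taking medians of three vertices. A median ignores one misplaced argument. As a result only a bounded part of the species tree has to be missed entirely, however deep that part lies.

Working upward from the leaves with error correction is an idea of Mossel~\cite{Mossel}; see also~\cite{DMR}. The closest earlier work is that of Daskalakis and Roch~\cite{DR}, who applied it to LGT by locating ``diluted subtrees'' common to a gene tree and the species tree. The percolation argument behind our medians is of the same kind. Under ILS, however, a gene tree need not share such subtrees with the species tree even if no transfer occurs. With arbitrary donors, moreover, graph distances in gene trees, on which their reconstruction from topologies relies, cannot be trusted. Our probes need neither. We assemble the tree by repeatedly joining the two closest subtrees, in the spirit of Mihaescu, Hill and Rao~\cite{MHR}.

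A separate line of work studies the identifiability of networks under the coalescent. It treats restricted classes, such as level-1 networks~\cite{Banos} and certain galled tree-child networks~\cite{AABR}, or it recovers the tree of blobs~\cite{ABMR}, in which overlapping reticulations are contracted to a single vertex. We recover the whole underlying tree, with no restriction on how reticulations overlap, but we do not recover the reticulations. For identifiability under LGT alone see~\cite{SLHS,KLW,OldsSullivant}, and for ILS combined with duplication and loss see~\cite{HLR}.

Section~\ref{sec:model} defines the model and states the results. Section~\ref{sec:analysis} contains the algorithm, its analysis and the lower bounds. Section~\ref{sec:quartets} treats quartet methods.

\section{Model and Main Results}\label{sec:model}

\paragraph{Notation}
For a set $P$ of leaves of a tree $T$, the \emph{hull} $[P]_T$ is the smallest subtree containing $P$, and $T|P$ is its unrooted topology, with vertices of degree $2$ suppressed. The \emph{median} of three vertices, not necessarily distinct, is the vertex common to the three paths between them. If two of the three lie in a subtree, so does their median. In a rooted tree, a \emph{clade} is the set of leaves below a vertex. Two vertices are \emph{unrelated} if neither is an ancestor of the other. Time runs backward from the present.

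\subsection{Stochastic model of ILS and gene flow}

\paragraph{Species phylogeny}
We use the Bounded-rates model of~\cite{RochSnir}, with population sizes added.

\begin{definition}[Bounded-rates phylogeny]
Fix $0<f\le 1/2$ and $g\ge1$. A \emph{species phylogeny} $S$ is a rooted binary tree with $n\ge4$ labeled leaves. Every vertex has a time, its \emph{height}, and the leaves have height $0$. Every edge $e$ has a \emph{duration}, which is the difference between the heights of its ends, and a \emph{coalescent length} $\ell(e)$, which is the integral along $e$ of the rate at which a pair of lineages merges. Both quantities lie in $[f,g]$.
\end{definition}

We write $\D(u,v)$ for the coalescent length of the path from $u$ to $v$. The \emph{length} of a path in $S$ always means its coalescent length.

\paragraph{Gene trees}
We describe gene flow by where it interrupts vertical descent, and we leave the rest unspecified.

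\begin{definition}[Coalescent with gene flow]\label{def:flow}
Let $\lambda\in[0,1]$. A gene tree is generated in two steps.
\begin{enumerate}
\item {\bf Vertical descent and breaks.} One lineage starts at each leaf, and the edges of $S$ are processed from the leaves up. Suppose that $m$ lineages enter the edge $e$. Their history in $e$ is drawn, independently of everything else, from a law that depends only on $e$ and $m$. Under this law the lineages merge according to Kingman's coalescent, run for $\ell(e)$ units. In addition, finitely many points on them are marked as \emph{breaks}, and each of the $m$ entering lineages meets a break in $e$ with probability at most $\lambda$. Above the root the remaining lineages coalesce with no breaks. Call the resulting dated tree $G^0$.

\item {\bf Gene flow.} The \emph{gene tree} $G$ is any rooted binary tree on the same leaves, with times strictly increasing toward the root, that has the following property.
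\begin{quote}
$(\ast)$ If the lineages of leaves $a$ and $b$ in $G^0$ have no break up to time $t$, then they have merged by time $t$ in $G$ if and only if they have merged by time $t$ in $G^0$.
\end{quote}
Subject to $(\ast)$, the tree $G$ may depend on $G^0$ and the breaks in any way.
\end{enumerate}
Only the unrooted topology of $G$ is observed.
\end{definition}

Breaks do not affect the mergers in $G^0$, so $G^0$ follows the MSC on $S$.

\begin{remark}[Standard models]\label{rem:models}
Definition~\ref{def:flow} includes the following models, with arbitrary donors, which may be extinct or unsampled.
\begin{itemize}
\item \emph{Random LGT with ILS.} Recipient locations form a Poisson process with at most $\lambda$ expected points per edge, as in~\cite{RochSnir}. All lineages at a recipient location move to the donor, and lineages coalesce within populations.
\item \emph{The network MSC}~\cite{YDN}, on any dated network obtained by adding reticulations to $S$, if the inheritance probabilities of the reticulations entering each edge sum to at most $\lambda$.
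\item \emph{Isolation with migration}~\cite{Hey}, if the backward migration rate of a lineage integrates to at most $\lambda$ along each edge.
\end{itemize}
To see this, call a lineage \emph{resident} if it is ancestral to a leaf whose line of descent has not yet left its path in $S$. Merging with a non-resident does not change the rates of a resident. Hence the residents by themselves follow the MSC with removals. Whenever a resident leaves, record a break and replace it by a phantom that stays in $S$ and obeys the same rules for mergers and breaks. A resident that merges with a phantom remains resident. Residents and phantoms together form $G^0$, and $(\ast)$ holds because mergers between residents are the same in $G$ and $G^0$.

Models that condition the coalescent on all recipient lineages merging before a transfer are not covered.
\end{remark}

\subsection{Recovering the species tree: Main results}

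\paragraph{Problem statement}
We are given the unrooted topologies of $N$ independent gene trees generated on the same $S$. The pattern of gene flow may vary from gene to gene. We know $f$ and $g$, and we seek the unrooted topology of $S$.

\paragraph{Constant rate}
Our main result is the following.

\begin{theorem}[Main result]\label{thm:main}
There are constants $\lambda_0=\lambda_0(f,g)>0$ and $C=C(g)$ with the following property. For every $n$, every $S$ and every gene flow with $\lambda\le\lambda_0$, a polynomial-time algorithm recovers the unrooted topology of $S$ with probability at least $1-1/n$ from
$$N\ge Cf^{-2}\log n$$
gene trees.
\end{theorem}

Thus each gene may undergo a linear number of gene flow events, and a typical leaf may be displaced $\Theta(\log n)$ times on its way to the root. The constant $\lambda_0$ given by the proof decreases very quickly with $f$. With more genes, the dependence is polynomial.

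\begin{theorem}[Dependence on the shortest branch]\label{thm:poly}
There are constants $c=c(g)>0$ and $C=C(g)$ such that the conclusion of Theorem~\ref{thm:main} holds whenever $\lambda\le cf^5$ and $N\ge Cf^{-2}\,n\log n$.
\end{theorem}

\paragraph{Lower bounds}
For fixed $f$ and $g$, Theorem~\ref{thm:main} can be improved only by constant factors. Moreover the tolerable rate must tend to $0$ with $f$.

\begin{theorem}[Non-recoverability]\label{thm:lower}
\
\begin{enumerate}
\item For arbitrarily large $n$ there are two phylogenies with different unrooted topologies that give the same distribution of gene tree topologies, each with a single reticulation and with $\lambda\le2f$.
\item Let $\lambda=0$ and $N\le(\log n)/(4f)$. The worst-case success probability of any method tends to $0$ as $n\to\infty$ along powers of $2$.
\end{enumerate}
\end{theorem}

\paragraph{Quartet methods}
The \emph{plurality quartet} on four leaves is the topology that the gene trees display most often on them. QuartetPlurality~\cite{RochSnir} returns the tree that agrees with all plurality quartets, if there is one. Exact ASTRAL returns a tree that maximizes the total number of gene tree quartets it agrees with.

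\begin{theorem}[Threshold for quartet methods]\label{thm:quartet}
There are positive constants $c_1,c_2$, depending on $f$ and $g$, such that:
\begin{enumerate}
\item If $\lambda\le c_1/\log n$, both methods succeed with probability at least $1-1/n$ from $O(\log n)$ genes.
\item If $n$ is a large power of $2$ and $c_2/\log n\le\lambda\le1$, there is an instance of the network MSC on which both methods are statistically inconsistent.
\end{enumerate}
\end{theorem}

\section{Probabilistic Analysis}\label{sec:analysis}

We use the following constants, none of which depends on $n$:
\begin{gather*}
K=4g,\qquad M=13g,\qquad \eps=f/4,\qquad \xi=\tfrac1{30}e^{-M}(1-e^{-\eps}),\\
L=2\log(1+1/\xi),\qquad h=\lceil (M+2L)/f\rceil,\\
t_0=\lceil 2g/f\rceil,\qquad H=g\,(t_0g/f+1),\\
\Delta=\lceil 2K/f\rceil,\qquad r=\lceil((h+2)K+M)/f\rceil+h,\qquad q=5\lambda/f.
\end{gather*}
Note that $20\xi\le1-e^{-f}$ and $\Delta\le r$.

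\subsection{Algorithm}\label{sec:algorithm}

The algorithm maintains a partition of the leaves into \emph{parts}, together with a topology on each part. We will show that it preserves the following property.

\begin{definition}[Admissible partition]
A partition is \emph{admissible} if every part $A$ has at least three leaves and carries the topology $S|A$, the hulls $[A]_S$ are vertex-disjoint, and every edge of every $S|A$ corresponds to a path of length at most $K$ in $S$.
\end{definition}

Parts need not be clades. We identify the vertices of $S|A$ with vertices of $S$.

\paragraph{Recursive medians}
A \emph{branch} is a vertex $v$ of $S|A$ together with a neighbor from which $v$ is approached. We denote it simply by $v$. The vertex $v$ and the vertices on its other side are said to lie \emph{beyond} $v$. Given a gene tree, we assign to each branch a vertex $R(v)$ of its unrooted topology.
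\begin{itemize}
\item If $v$ is a leaf, then $R(v)=v$.
\item If $v$ is internal and has a neighbor beyond it that is a leaf, we choose one such leaf, call it the \emph{offspring} of $v$, and let $R(v)$ be that leaf.
\item Otherwise four vertices lie two steps beyond $v$. We choose three of them, $v_1,v_2,v_3$, and call them the \emph{offspring} of $v$. Each is a branch, approached from the direction of $v$. We let $R(v)$ be the median, in the gene tree, of $R(v_1),R(v_2),R(v_3)$.
\end{itemize}
All choices, here and below, are made by a fixed rule that depends only on the labeled topology of the part.

\paragraph{Probes and tests}
Let $x$ be an internal vertex of $S|A$. In each of the three directions at $x$, choose a path of $h$ edges in $S|A$, stopping early if a leaf is reached. We call this path a \emph{stem}. If it ends at the branch $v$, we call $R(v)$ its \emph{probe}.

A \emph{test} $(x,i,y,j)$ consists of internal vertices $x$ and $y$ of two different parts, a direction $i$ at $x$ and a direction $j$ at $y$. Let $R^1,R^2$ be the probes of the two stems at $x$ other than the one in direction $i$. Let $R^3,R^4$ be the probes of the two stems at $y$ other than the one in direction $j$. A gene \emph{passes} the test if, in its gene tree, the path from $R^1$ to $R^2$ is vertex-disjoint from the path from $R^3$ to $R^4$. If a fraction $\widehat P$ of the genes pass, we set
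$$
\hD_{ij}(x,y)=-\log\Big(\tfrac32(1-\widehat P)\Big),
\qquad
\hD(x,y)=\max_{i,j}\hD_{ij}(x,y),
$$
with $-\log0=+\infty$. The algorithm is given in Figure~\ref{fig:alg}.

\begin{figure}[!ht]
\framebox{\begin{minipage}{13cm}
{\small\textbf{Algorithm} MedianMerge\\
\textit{Input:} Unrooted gene tree topologies; the bounds $f,g$;\\
\textit{Output:} Estimated unrooted species topology;
\begin{itemize}
\item If $n\le2^{H/g}$, return the output of QuartetPlurality.
\item \emph{Phase 1.} Start with singleton parts and perform $t_0$ rounds. In each round, join as sisters every two parts $U,V$ such that, with $a=\min U$ and $b=\min V$, the plurality quartet is $ab|cd$ for all distinct $c,d\notin U\cup V$.
\item \emph{Phase 2.} While there are at least two parts:
\begin{itemize}
\item For each pair of parts $A,B$, choose internal vertices $x$ of $A$ and $y$ of $B$ that minimize $\hD(x,y)$. The \emph{score} of the pair is $\min_{i,j}\hD_{ij}(x,y)$ if $\hD(x,y)\le3K+\eps$, and $+\infty$ otherwise.
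\item Take a pair with the smallest score, and let $(i,j)$ maximize $\hD_{ij}(x,y)$ for its vertices $x,y$. Subdivide the edge at $x$ in direction $i$ and the edge at $y$ in direction $j$. Join the two new vertices by an edge.
\end{itemize}
\item Return the topology of the remaining part. Abort if any step is undefined.
\end{itemize}}
\end{minipage}}
\caption{Algorithm MedianMerge.}\label{fig:alg}
\end{figure}

For Theorem~\ref{thm:main}, all steps use the same genes. For Theorem~\ref{thm:poly}, the genes are split into $n$ batches, one for the steps before Phase~2 and a fresh one for each iteration of Phase~2. An iteration computes $O(n)$ medians and at most $9n^2$ tests per gene, so the running time is polynomial.

\subsection{Unbroken lineages}

We need one known fact about the MSC~\cite{ADR}. If the path from $a$ to $b$ and the path from $c$ to $d$ are disjoint in $S$ and lie at distance $s$ from each other, then
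\begin{equation}\label{eq:msc}
\P\big[G^0|\{a,b,c,d\}=ab|cd\big]=1-\tfrac23e^{-s},
\end{equation}
and each of the other two topologies has probability $\frac13e^{-s}$.

Let $u'$ be an ancestor of $u$ in $S$. We say that the pair $(u,u')$ is \emph{settled} if the lineages of $G^0$ from all the leaves below $u$ have merged into one before they reach $u'$. An edge of $S$ is \emph{hit} if it contains a break.

\begin{lemma}[Settling and hitting]\label{lem:basic}
A pair with $\D(u,u')\ge L$ fails to be settled with probability at most $\xi$. Each edge is hit with probability at most $q$.
\end{lemma}

\begin{prevproof}{Lemma}{lem:basic}
Let $y(s)$ be the expected number of lineages in Kingman's coalescent after $s$ units, from any finite initial number. Jensen's inequality gives $y'\le-y(y-1)/2$. Hence $z=1-1/y$ satisfies $z'\le-z/2$, so $z(s)\le e^{-s/2}$ and
$$y(s)-1\le\frac1{e^{s/2}-1}.$$
The lineages from below $u$ follow Kingman's coalescent along the path to $u'$, whatever other lineages are present. The first claim follows from Markov's inequality and the choice of $L$.

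The same bound shows that the expected number of lineages entering an edge is at most $2(1+2/f)\le5/f$. Each of them meets a break there with conditional probability at most $\lambda$.
\end{prevproof}

Call a nonempty set of leaves \emph{intact} if its lineages in $G^0$ have no break up to the time at which they have all merged. Nonempty subsets of an intact set are intact.

\begin{lemma}[Intact sets stay apart]\label{lem:intact}
If $P$ and $Q$ are intact and their hulls are disjoint in $G^0$, then their hulls are disjoint in $G$.
\end{lemma}

\begin{prevproof}{Lemma}{lem:intact}
Let $t_P\le t_Q$ be the times of the most recent common ancestors of $P$ and $Q$ in $G^0$. By $(\ast)$ they are the same in $G$. In either tree, the hulls meet if and only if some $a\in P$ and some $b\in Q$ have merged by time $t_P$. Indeed, a common vertex of the hulls has time at most $t_P$ and is ancestral to such a pair. Conversely, the vertex at which such a pair merges belongs to both hulls. All lineages of $P\cup Q$ are unbroken up to time $t_P$, so by $(\ast)$ the criterion has the same outcome in both trees.
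\end{prevproof}

Disjointness of hulls is unaffected by suppressing the root, so the lemma applies to the observed topologies.

\subsection{The first phase}

Near the leaves, the argument of Roch and Snir applies directly. Call a set of four leaves \emph{shallow} if two of them have a common ancestor of height at most $H$ in $S$.

\begin{lemma}[Shallow quartets]\label{lem:shallow}
Assume that
\begin{equation}\label{eq:c1}
4\lambda\big((H+hg)/f+1\big)\le\xi .
\end{equation}
On any shallow set, the gene tree displays the topology of $S$ with a probability that exceeds that of each other topology by at least $16\xi$.
\end{lemma}

\begin{prevproof}{Lemma}{lem:shallow}
Let $t^*=H+hg$. Each of the four lineages passes through at most $t^*/f+1$ edges whose lower end has height at most $t^*$. By~\eqref{eq:c1}, with probability at least $1-\xi$ none of the four meets a break in these edges. Suppose that this is so.

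Let $u$ be the common ancestor in the definition of a shallow set. If there are fewer than $h$ edges above $u$, the root has height at most $t^*$ and the four lineages are never broken. Otherwise let $u'$ lie $h$ edges above $u$. Its height is at most $t^*$, and $\D(u,u')\ge L$. Outside an event of probability $\xi$, the pair $(u,u')$ is settled, and two of the four lineages merge by time $t^*$.

In both cases, $(\ast)$ shows that the first pair to merge among the four is the same in $G$ and $G^0$. That pair determines the quartet. So the two quartets differ with probability at most $2\xi$. By~\eqref{eq:msc}, the margin in $G^0$ is at least $1-e^{-f}\ge20\xi$.
\end{prevproof}

\begin{lemma}[Phase 1]\label{lem:phase1}
Suppose that the plurality quartet is correct on every shallow set. If $n\le2^{H/g}$, the output is correct. Otherwise Phase~1 ends with an admissible partition.
\end{lemma}

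\begin{prevproof}{Lemma}{lem:phase1}
Some leaf is within $\log_2n$ edges of the root. So if $n\le2^{H/g}$, the root has height at most $H$ and every set of four leaves is shallow.

Now let $n>2^{H/g}$. The \emph{depth} of a clade is the largest number of edges from its top vertex down to a leaf. We claim that after $s\le t_0$ rounds the parts are the maximal clades of depth at most $s$. For this it suffices to show that each round joins exactly the pairs of parts that are sisters in $S$. Before any round, the parent of each part has height at most $t_0g\le H$.

If $U$ and $V$ are sisters, all the quartets examined for them are shallow and have topology $ab|cd$. Hence $U$ and $V$ are joined.

Suppose that they are not sisters, and that the parent of $U$ is no higher than the parent of $V$. Let $W$ be the sister clade of $U$. Then $V$ is disjoint from $W$: a clade strictly inside $W$ has a lower parent than $U$, and a clade strictly containing $W$ contains $U$. Each of the clades $U\cup W$ and $V$ has height at most $t_0g$, and so has at most $2^{t_0g/f}<n/2$ leaves. Choose $c\in W$ and $d\notin U\cup W\cup V$. The set $\{a,b,c,d\}$ is shallow and has topology $ac|bd$, so $U$ and $V$ are not joined. This proves the claim.

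The parent of a clade with at most two leaves has height at most $2g$, and hence depth at most $t_0$. Therefore every final part has at least three leaves. The parts are disjoint clades, their topologies are given by the order of the joins, and their edges have length at most $2g$.
\end{prevproof}

\subsection{Recursive medians}

Fix an admissible partition. A branch $v$ is \emph{descending} if, in $S$, it is approached from its parent. Leaves are descending. The offspring of a descending branch are descending and pairwise unrelated, and they lie at most $\Delta$ edges below it.

We declare descending branches \emph{faulty} recursively. A leaf is never faulty. An internal branch is faulty if the path in $S$ to one of its offspring contains a hit edge, or if at least two of its offspring are faulty.

\begin{lemma}[Error correction]\label{lem:correct}
Let $v$ be a descending branch that is not faulty. There is a nonempty set $\Lambda(v)$ of leaves of its part, lying beyond $v$, such that no path in $S$ from $\Lambda(v)$ to $v$ contains a hit edge and $R(v)\in[\Lambda(v)]_G$.
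\end{lemma}

\begin{prevproof}{Lemma}{lem:correct}
We use induction. If $v$ is a leaf or has a single offspring, take $\Lambda(v)=\{R(v)\}$. Otherwise two offspring, say $v_1$ and $v_2$, are not faulty, and we take $\Lambda(v)=\Lambda(v_1)\cup\Lambda(v_2)$. The hull of this set contains $R(v_1)$ and $R(v_2)$. It therefore contains the median, wherever $R(v_3)$ may be.
\end{prevproof}

The lemma makes no assumption on the order in which the lineages coalesce. This is why ILS does not disturb the recursion.

The partition depends on the data. In order to reuse the same genes throughout, we also need a notion of fault that does not refer to the partition. Call an internal vertex $u$ of $S$ \emph{suspect} if one of the edges within $\Delta$ steps below $u$ is hit, or if two unrelated vertices within $\Delta$ steps below $u$ are suspect. Leaves are never suspect. By induction, in every admissible partition the vertex of a faulty branch is suspect.

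\begin{lemma}[Probability of a fault]\label{lem:fault}
Let $Q_0=2^{\Delta+1}$.
\begin{enumerate}
\item If $36\Delta q\le1$, a given descending branch of a fixed admissible partition is faulty with probability at most $6\Delta q$.
\item If $2Q_0^3q\le1$, a given vertex is suspect with probability at most $2Q_0q$.
\end{enumerate}
\end{lemma}

\begin{prevproof}{Lemma}{lem:fault}
Both properties are determined by the histories in the edges below the vertex, so they are independent for unrelated vertices. We argue by induction from the leaves, using Lemma~\ref{lem:basic}. In the first case the probability is at most
$$3\Delta q+3(6\Delta q)^2\le6\Delta q.$$
In the second case there are at most $Q_0$ edges and $Q_0$ vertices within $\Delta$ steps below the vertex, so the probability is at most
$$Q_0q+\tfrac12Q_0^2(2Q_0q)^2\le2Q_0q.$$
\end{prevproof}

\subsection{A general formula}

Consider a test $(x,i,y,j)$, where $x$ belongs to the part $A$ and $y$ to the part $B$. Let $i^*$ be the direction at $x$ in which the path in $S$ to $y$ starts, and define $j^*$ at $y$ in the same way. The test is \emph{short} if $\D(x,y)\le M$. It is \emph{long} if $\D(x,y)>M$ and $(i,j)=(i^*,j^*)$. No other tests need to be analyzed.

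Let $v^1,\ldots,v^4$ be the ends of the four stems of the test. Let $Z^k$ be the set of leaves of the corresponding part that lie beyond $v^k$, and fix a \emph{reference leaf} $z^k\in Z^k$. The path from $z^1$ to $z^2$ in $S$ passes through $x$, and the path from $z^3$ to $z^4$ passes through $y$. These paths are disjoint. Write $\D_{ij}(x,y)$ for the distance between them. Then
\begin{equation}\label{eq:max}
\D_{ij}(x,y)\le\D_{i^*j^*}(x,y)=\D(x,y).
\end{equation}

The \emph{sources} of a stem are its end, if that is a leaf, and otherwise the descending offspring of its end. If the end has three offspring, at least two of them are sources. This is because an offspring that is not descending is an ancestor of the end in $S$, and of two such ancestors one would lie on the path to the other.

We arrange the sources in \emph{groups}. A short test has one group, which contains all its sources. A long test has two groups, one for the stems at $x$ and one for the stems at $y$. The \emph{region} of a group consists of the edges of $S$ on the paths between its members, together with the first $h$ edges above their most recent common ancestor (or all the edges above it, if there are fewer than $h$). A gene \emph{disturbs} the test if a source is faulty or an edge of a region is hit.

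A test has at most $12$ sources, and its regions contain at most $15r$ edges. All of these sources and edges lie within $r$ steps of $x$ or $y$ in $S$.

\begin{lemma}[Probes behave like unbroken leaves]\label{lem:probe}
For each short or long test there is a list of at most six pairs $(u,u')$, each with $\D(u,u')\ge L$, such that the following holds. Suppose that a gene does not disturb the test and that all the listed pairs are settled.
\begin{enumerate}
\item If $G^0$ displays $z^1z^2|z^3z^4$, the gene passes the test.
\item If the test is short and $G^0$ displays another topology on the reference leaves, the gene does not pass.
\end{enumerate}
\end{lemma}

\begin{prevproof}{Lemma}{lem:probe}
\emph{The sets $Z^k$ are separated in $G^0$.}
We show that, for each $k$, an edge of $G^0$ separates $Z^k$ from the other three sets. This is clear if $v^k$ is a leaf. Otherwise the stem has $h$ edges and length at least $M+2L$. By symmetry assume that it starts at $x$, and let $s$ be its last vertex on the path from $x$ to $y$. For a long test $s=x$, and for a short test $\D(x,s)\le M$. In both cases the path from $s$ to $v^k$ has length at least $2L$, and it is contained in every path of $S$ from $Z^k$ to one of the other three sets.

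This path consists of at most two vertical pieces. One of them, from a vertex $u$ up to an ancestor $u'$, has length at least $L$. Add $(u,u')$ to the list. One of the two sides, either $Z^k$ or the union of the other three sets, lies entirely below $u$. The lineages of the other side do not enter the path from $u$ to $u'$ before $u'$. Since $(u,u')$ is settled, a single lineage of $G^0$ carries all of the first side and none of the second. This gives the required edge.

The four subtrees of $G^0$ cut off by these edges are pairwise disjoint, since no one of them contains another and no two of them cover all four sets. It follows that if $G^0$ displays $z^kz^l|z^{k'}z^{l'}$, then $Z^k\cup Z^l$ and $Z^{k'}\cup Z^{l'}$ have disjoint hulls in $G^0$.

\emph{The probes lie on intact sets.}
Let $\Lambda^k\subseteq Z^k$ be the union of the sets $\Lambda(w)$ of Lemma~\ref{lem:correct} over the sources $w$ of the $k$th stem. Either the probe is its only source, or it is a median of three vertices, two of which lie in $[\Lambda^k]_G$. So $R^k\in[\Lambda^k]_G$.

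Consider a group, and let $u$ be its most recent common ancestor. If there are at least $h$ edges above $u$, let $u'$ be the vertex $h$ edges above $u$ and add $(u,u')$ to the list. The lineages of the sets $\Lambda^k$ of the group meet no break below their sources and none in the region. They either merge before $u'$ or reach the root of $S$, above which there are no breaks. Hence the union of these sets is intact. The list now has at most $4+2$ pairs.

\emph{Conclusion.}
If $G^0$ displays $z^1z^2|z^3z^4$, then $\Lambda^1\cup\Lambda^2$ and $\Lambda^3\cup\Lambda^4$ are intact and have disjoint hulls in $G^0$. By Lemma~\ref{lem:intact} their hulls are disjoint in $G$. These hulls contain the two paths of the test, so the gene passes.

Now let the test be short, and suppose that $G^0$ displays $z^1z^3|z^2z^4$. Since there is a single group, $\Lambda^1\cup\Lambda^3$ and $\Lambda^2\cup\Lambda^4$ are intact, and so they have disjoint hulls in $G$. Both paths of the test lead from one of these hulls to the other, so they intersect. The third topology is handled in the same way.
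\end{prevproof}

We say that a batch of genes is \emph{typical} for an admissible partition if it has the following three properties.
\begin{enumerate}
\item[(T1)] The frequency of each quartet topology among the trees $G^0$ is within $\xi$ of its probability.
\item[(T2)] Each pair $(u,u')$ with $\D(u,u')\ge L$ is unsettled in at most a fraction $2\xi$ of the genes.
\item[(T3)] Each short or long test is disturbed by at most a fraction $4\xi$ of the genes.
\end{enumerate}

\begin{lemma}[Accuracy of the tests]\label{lem:accuracy}
For a typical batch, and internal vertices $x,y$ of different parts:
\begin{enumerate}
\item If $\D(x,y)\le M$, then $|\hD_{ij}(x,y)-\D_{ij}(x,y)|\le\eps$ for all $i,j$. In particular $|\hD(x,y)-\D(x,y)|\le\eps$.
\item If $\D(x,y)>M$, then $\hD(x,y)\ge M-\eps$.
\end{enumerate}
\end{lemma}

\begin{prevproof}{Lemma}{lem:accuracy}
By (T2) and (T3), the hypotheses of Lemma~\ref{lem:probe} fail for at most a fraction $6\cdot2\xi+4\xi$ of the genes. Together with (T1) and~\eqref{eq:msc}, this gives, for a short test,
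$$
\Big|(1-\widehat P)-\tfrac23e^{-\D_{ij}(x,y)}\Big|\le17\xi\le\tfrac23e^{-M}(1-e^{-\eps}).
$$
Since $\D_{ij}(x,y)\le M$, the ratio of $1-\widehat P$ to $\frac23e^{-\D_{ij}(x,y)}$ lies between $e^{-\eps}$ and $2-e^{-\eps}\le e^{\eps}$. The first claim follows, using~\eqref{eq:max}.

For the long test $(x,i^*,y,j^*)$, the first part of Lemma~\ref{lem:probe} gives
$$1-\widehat P\le\tfrac23e^{-M}+17\xi\le\tfrac23e^{-M+\eps},$$
which is the second claim.
\end{prevproof}

\subsection{The second phase}

\begin{lemma}[Phase 2]\label{lem:phase2}
If the partition is admissible and the batch is typical for it, then one iteration of Phase~2 produces an admissible partition.
\end{lemma}

\begin{prevproof}{Lemma}{lem:phase2}
For parts $A$ and $B$, let $p\in[A]_S$ and $p'\in[B]_S$ be the ends of the path joining the two hulls, and let $\gamma(A,B)=\D(p,p')$. Since $S$ is binary, $p$ is interior to an edge of $S|A$ and $p'$ is interior to an edge of $S|B$. Each of these two edges has at least one internal endpoint.

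\emph{Close pairs have finite scores.}
If $\gamma(A,B)\le K$, internal endpoints of the two edges are at distance at most $3K$ from each other. By Lemma~\ref{lem:accuracy} the score is finite.

\emph{Finite scores are accurate.}
Suppose that the score of $A,B$ is finite, and let $x,y$ be the chosen vertices. Since $3K+\eps<M-\eps$, we have $\D(x,y)\le M$. The vertex $x$ must be an endpoint of the edge containing $p$. Otherwise its neighbor in direction $i^*$ would be an internal vertex closer to $y$ by at least $f>2\eps$, and would give a smaller value of $\hD$. The same holds for $y$. Therefore
$$
\D_{ij}(x,y)=\gamma(A,B)+\D(x,p)\,\mathbf 1\{i=i^*\}+\D(y,p')\,\mathbf 1\{j=j^*\}.
$$
Both $\D(x,p)$ and $\D(y,p')$ are at least $f>2\eps$. So $(i^*,j^*)$ is the unique maximizer of $\hD_{ij}(x,y)$, and the score is within $\eps$ of $\gamma(A,B)$. In particular, joining $A$ and $B$ as in Figure~\ref{fig:alg} yields $S|(A\cup B)$.

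\emph{Some pair is close.}
Contract each hull to a single vertex, and suppress the root if it lies in no hull. In the resulting tree all leaves are parts, and every vertex that is not a part has degree $3$. One edge may have length up to $2g$, and all the others have length at most $g$. Take an end of a path with the largest number of edges. Its neighbor either is a part or is adjacent to a second leaf. Hence some pair has $\gamma\le3g$.

\emph{The chosen pair can be joined.}
By the above, the pair $A,B$ with the smallest score has a finite score and satisfies $\gamma(A,B)\le3g+2\eps\le K$. The new edge thus has length at most $K$, and the subdivided edges only get shorter. Suppose that the path from $p$ to $p'$ met the hull of a third part $C$. Then $\gamma(A,C)\le\gamma(A,B)-f$, and $A,C$ would have a smaller score than $A,B$. So the hulls remain disjoint.
\end{prevproof}

\subsection{Proofs of the main results}

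We use Hoeffding's inequality. For $N_0$ independent events, the fraction that occur differs from its mean by more than $\xi$ with probability at most $2\exp(-2\xi^2N_0)$. For fixed $g$ we have $\xi=\Theta(f)$. Thus, if $C=C(g)$ is large enough and batches have size $N_0\ge Cf^{-2}\log n$, then any $O(n^5)$ such fractions are all within $\xi$ of their means with probability at least $1-1/n$.

We apply this to the quartets of $G$, the quartets of $G^0$ and the pairs $(u,u')$. Under~\eqref{eq:c1}, Lemmas~\ref{lem:basic} and~\ref{lem:shallow} then show that all shallow plurality quartets are correct and that (T1) and (T2) hold. These statements do not depend on the partition. By Lemmas~\ref{lem:phase1} and~\ref{lem:phase2}, it only remains to ensure (T3) in each iteration.

\medskip
\begin{prevproof}{Theorem}{thm:main}
For a vertex $x$ of $S$, let $\mathcal B_x$ be the event that, within $r$ steps of $x$, some edge is hit or some vertex is suspect. Choose $\lambda_0=\lambda_0(f,g)>0$ so that $\lambda\le\lambda_0$ implies~\eqref{eq:c1} as well as
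$$2Q_0^3q\le1\qquad\text{and}\qquad 9\cdot2^rQ_0q\le\xi.$$
There are at most $3\cdot2^r$ edges and at most $3\cdot2^r$ vertices within $r$ steps of $x$. By Lemmas~\ref{lem:basic} and~\ref{lem:fault},
$$\P[\mathcal B_x]\le3\cdot2^r(q+2Q_0q)\le\xi.$$
Adding these $O(n)$ events to the union bound, we may assume that each of them occurs in at most a fraction $2\xi$ of the genes.

In any admissible partition, a gene that disturbs a short or long test $(x,i,y,j)$ belongs to $\mathcal B_x\cup\mathcal B_y$. Hence (T3) holds for all admissible partitions simultaneously. By induction the partition stays admissible, and the last part carries the topology of $S$.
\end{prevproof}

\begin{prevproof}{Theorem}{thm:poly}
There are fewer than $n$ iterations, and each uses a fresh batch. Given the earlier batches, the partition is fixed. Assume that
\begin{equation}\label{eq:c2}
87\,rq\le\xi .
\end{equation}
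Then $36\Delta q\le1$, and by Lemmas~\ref{lem:basic} and~\ref{lem:fault} a gene disturbs a given short or long test with probability at most
$$15rq+12\cdot6\Delta q\le87rq\le\xi.$$
Adding the at most $9n^2$ tests of each iteration to the union bound gives (T3).

For fixed $g$ we have $H=O(f^{-2})$, $h=O(f^{-1}\log(1/f))$ and $r=O(f^{-2}\log(1/f))$. Since $\xi=\Theta(f)$ and $q=5\lambda/f$, both~\eqref{eq:c1} and~\eqref{eq:c2} hold when $\lambda\le cf^5$ for a small enough $c=c(g)$.
\end{prevproof}

\subsection{Non-recoverability}

\begin{prevproof}{Theorem}{thm:lower}
For the first claim, start from a complete binary tree with at least eight leaves in which all durations and coalescent lengths equal $f$. Take two sister cherries. Let one of them be $\{a,b\}$, and replace the other by a single leaf $c$. The edge above $c$ then has duration $2f\le g$. Give it coalescent length $g$, spread uniformly over time. At time $f/2$, let the lineage of $b$ move to this edge with probability $\lambda$.

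By time $2f$, when the three species have a common ancestor, the lineages of $a$ and $b$ have merged with probability $(1-\lambda)(1-e^{-f})$. Those of $b$ and $c$ have merged with probability $\lambda(1-e^{-3g/4})$. Otherwise all three are still distinct. Choose $\lambda$ so that the two probabilities are equal. Then
$$\lambda\le\frac{1-e^{-f}}{1-e^{-3/4}}\le2f,$$
and the law of the gene tree topology is invariant under exchanging $a$ and $c$. Exchanging these two labels changes the unrooted topology of $S$, which gives the second phylogeny.

For the second claim, take a complete binary tree with all durations and coalescent lengths equal to $f$. In each of its $n/4$ clades of size four, choose one of the three pairings of the leaves, uniformly and independently. Call such a clade \emph{silent} if no gene has a merger in either of the edges above its two cherries. Clades are silent independently of each other and of the pairings, each with probability $e^{-2fN}\ge n^{-1/2}$. Given the set of silent clades and the pairings of the others, the gene trees are independent of the pairings of the silent clades. If $X$ is the number of silent clades, any method therefore succeeds with probability at most $\E[3^{-X}]$, which tends to $0$.
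\end{prevproof}

\section{Quartet methods}\label{sec:quartets}

The first part of Theorem~\ref{thm:quartet} is the argument of~\cite{RochSnir} combined with~\eqref{eq:msc}. The second part shows that the logarithm in that argument cannot be removed.

\medskip
\begin{prevproof}{Theorem}{thm:quartet}
The root has height at most $g\log_2n$, so each lineage passes through at most $(g/f)\log_2n$ edges. For $\lambda\le c_1/\log n$ with $c_1$ small, any four lineages are therefore entirely unbroken with probability at least $1-(1-e^{-f})/4$. On that event they have the same quartet in $G$ and $G^0$. By~\eqref{eq:msc}, the correct quartet retains a margin of at least $(1-e^{-f})/2$. With $O(\log n)$ genes, Hoeffding's inequality makes it the strict plurality for every set of four leaves. Both methods then return the topology of $S$.

For the second claim, let $S$ be the complete binary tree with $n=2^k$ leaves and all durations and coalescent lengths equal to $f$. Write it as $((A,B),(C,D))$, where the four subtrees have depth $k-2$. At the midpoint of every edge inside $B$, let each lineage move with probability $\lambda$ to the corresponding edge inside $C$.

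Take $a\in A$, $b\in B$, $c\in C$ and $d\in D$. The lineage of $b$ stays in $B$ with probability $u=(1-\lambda)^{k-2}$. If it moves, it shares at least the edge above $C$ with the lineage of $c$, and by~\eqref{eq:msc} the conditional probability of $ad|bc$ exceeds that of $ab|cd$ by at least $1-e^{-f}$. Hence
$$
\P[ad|bc]-\P[ab|cd]\ge(1-u)(1-e^{-f})-u.
$$
This is positive when $\lambda\ge c_2/\log n$ with $c_2$ large. As $N\to\infty$, the plurality quartet on $\{a,b,c,d\}$ is then almost surely wrong.

The tree $((A,D),(B,C))$ differs from $S$ exactly on the quartets with one leaf in each of the four subtrees. Its expected ASTRAL score is therefore strictly larger than that of $S$. By the law of large numbers, ASTRAL almost surely does not return $S$ once $N$ is large.
\end{prevproof}

In this example, for constant $\lambda$, all but a polynomially small fraction of the leaves of $B$ are expected to be carried into $C$ in each gene. Theorem~\ref{thm:main} nevertheless places $B$ correctly when $\lambda\le\lambda_0$, because the recursive medians follow the few lineages that remain.

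\section{Discussion}

Under ILS, the species tree can be recovered from logarithmically many gene tree topologies at a constant rate of gene flow of any kind. Quartet plurality and ASTRAL fall short of this rate by a factor of order $\log n$. We have not tried to optimize constants, and ours are far too conservative to guide practice. The following questions remain.
\begin{itemize}
\item The largest tolerable rate lies between $cf^5$ and $2f$. What is the correct exponent? Can a rate polynomial in $f$ be tolerated with $O(\log n)$ genes?
\item The upper bound on coalescent lengths lets us use ILS to measure distances. Can it be removed while still allowing arbitrary donors?
\item The first example in Theorem~\ref{thm:lower} uses a targeted donor. If donors are uniformly distributed, is the species tree identifiable from gene tree topologies under ILS at every rate of transfer?
\item Can recursive medians be adapted to gene duplication and loss, or to gene trees estimated from short sequences?
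\item Once the species tree is known, how much of the pattern of gene flow can be inferred from the same probes?
\end{itemize}

\end{document}
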